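\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\title[Extensions of the one-sided Bernoulli shift]
{Compact group extensions of the one-sided Bernoulli shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rudolph proved that a weakly mixing compact group extension of a two-sided
Bernoulli shift is Bernoulli. We show that the corresponding statement for the
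one-sided fair coin shift is false for every non-trivial compact metrizable
group, although the filtration of such an extension is always standard.
For circle extensions the critical size of the $n$-th variation of the cocycle
is $1/n$. Variations $o(1/n)$ give one-sided Bernoulli extensions for all but
countably many values of a rotation parameter, whereas variations $O(1/n)$
may give them for no value.
\end{abstract}

\maketitle

\section{Introduction}

A non-invertible measure preserving transformation $T$ of $(Y,\B,m)$ has two
basic invariants: its {\em natural extension}, and its {\em filtration}
$(T^{-n}\B)_{n\ge0}$. Suppose that almost every point has two preimages, each
of conditional probability $1/2$. The model example is the shift $\sigma$ on
$X=\{0,1\}^{\{0,1,\ldots\}}$ with the fair coin measure $\mu$. We call $T$
{\em one-sided Bernoulli} if it is isomorphic to $\sigma$, and we call its
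filtration {\em standard} if it is isomorphic to that of $\sigma$.
Exact examples are known for all four combinations:
\begin{equation}\label{table}
\text{
\begin{tabular}{c||c|c}
natural extension & standard & non-standard\\
\hline\hline
Bernoulli & $\sigma$ & \cite{HR2}\\
\hline
not Bernoulli & \cite{FR} & \cite{Kal}, \cite{HH}
\end{tabular}}
\end{equation}
A one-sided Bernoulli transformation lies in the upper left cell.

Let $G$ be a compact metrizable group with unit $e$, normalized Haar measure
$\nu$ and a bi-invariant metric $d\le1$. A measurable map $f:X\to G$, called a
{\em cocycle}, defines the extension
\begin{equation}\label{skew}
T_f(x,g)=\bigl(\sigma x,\ f(x)^{-1}g\bigr)
\end{equation}
on $X\times G$, which preserves $m=\mu\otimes\nu$.
D.~J.~Rudolph (\cite{Rud}) proved that the natural extension of $T_f$ is
Bernoulli as soon as $T_f$ is weakly mixing. His theorem needs no regularity
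of $f$.

The one-sided problem was taken up by W.~Parry (\cite{Par}) for
$G=\T=\mathbf{R}/\Z$ and $f(x)=\alpha x(0)$. He showed that $T_f$ is one-sided
Bernoulli for certain very well approximable irrationals $\alpha$.
J.~Feldman and Rudolph (\cite{FR}) obtained standardness for all irrational
$\alpha$. C.~Hoffman and Rudolph then built a one-sided version of Ornstein's
theory and deduced the following; see also \cite{Leu} for Parry's example. Put
\[
\var_n f=\sup\{d(f(x),f(x')):\ x(i)=x'(i)\text{ for }0\le i<n\}.
\]

\begin{thm}[Hoffman--Rudolph \cite{HR}]\label{thm:HR}
If $\sum_n\var_n f<\infty$ and $T_f$ is weakly mixing, then $T_f$ is one-sided
Bernoulli.
\end{thm}

This leaves the question whether Rudolph's theorem holds for the one-sided
shift: {\em Is every weakly mixing $T_f$ one-sided Bernoulli?}
We know of no earlier answer. The closest negative result known to us is due to
Hoffman (\cite{Hof}), who found a transformation which is not one-sided
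Bernoulli although its square is isomorphic to $\sigma^2$.

\medskip

We answer the question in the negative. Our first result shows that the two
invariants in \eqref{table} cannot detect the failure.

\begin{thm}\label{thm:standard}
For every cocycle $f$ such that $T_f$ is weakly mixing, the filtration of $T_f$
is standard.
\end{thm}

\begin{thm}\label{thm:counter}
For every $G\neq\{e\}$ there is a cocycle $f:X\to G$ such that $T_f$ is weakly
mixing, and even exact, but not one-sided Bernoulli.
\end{thm}

In particular, there is a two-point extension of $\sigma$ which has the same
natural extension and the same filtration as $\sigma$, up to isomorphism, and
which is not isomorphic to $\sigma$.

For the circle we also locate the regularity at which the failure begins.
Given $f:X\to\T$ and $\alpha\in\T$, write $f_\alpha(x)=f(x)+\alpha x(0)$.

\begin{thm}\label{thm:threshold}
{\rm (i)} If $\var_n f=o(1/n)$, then $T_{f_\alpha}$ is one-sided Bernoulli for
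all but countably many $\alpha$.
\\
{\rm (ii)} For every $\kappa>0$ there is $f:X\to\T$ with $\var_n f\le\kappa/n$
for all $n\ge1$ such that $T_{f_\alpha}$ is exact for all but countably many
$\alpha$, and is one-sided Bernoulli for no $\alpha$.
\end{thm}

Part (i) admits variations such as $1/(n\log n)$, which Theorem \ref{thm:HR}
excludes. Exceptional values of $\alpha$ must be allowed, as $f=0$ shows. We do
not decide whether, under the assumption of (i), every exceptional value comes
from a failure of weak mixing.

\medskip

All proofs compare two backward orbits of $T_f$. Such an orbit solves a
stochastic equation on $G$, and two solutions with the same increments keep a
constant quotient. For independent increments, J.~Akahori, C.~Uenishi and
K.~Yano (\cite{AUY}) used this fact to classify extremal solutions. Here the
increments depend on the whole past of the coin tosses. To change the quotient
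deliberately one must feed the two orbits different bits, and the cocycle may
remember this. Our counterexamples test the past for such differences at all
scales, by means of universal hash functions (\cite{WC}) whose keys are bits
not yet tossed.

Section \ref{sec:pre} sets up the couplings and recalls two known criteria.
Theorem \ref{thm:standard} is proved in section \ref{sec:standard}.
Section \ref{sec:sens} gives an obstruction to the one-sided Bernoulli
property, and section \ref{sec:ex} constructs two cocycles which exhibit it.
The first proves Theorem \ref{thm:counter}. The second is used in section
\ref{sec:threshold}, where we prove Theorem \ref{thm:threshold}.

\section{Couplings and basic facts}\label{sec:pre}

For $x,x'\in X$ let $L(x,x')=\inf\{i\ge0: x(i)\ne x'(i)\}$, and give
$X\times G$ the metric
\[
\dist\bigl((x,g),(x',g')\bigr)=\max\{2^{-L(x,x')},\,d(g,g')\}.
\]
Let $Z_0=(x_0,g_0)$ with $x_0=(\xi_0,\xi_{-1},\ldots)$, and let
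$\xi_1,\xi_2,\ldots$ be independent fair bits, independent of $Z_0$.
The {\em backward chain} $Z_t=(x_t,g_t)$ driven by these bits is given by
\begin{equation}\label{chain}
x_t=(\xi_t,\xi_{t-1},\ldots),\qquad g_t=f(x_t)\,g_{t-1},\qquad t\ge1.
\end{equation}
Thus $T_fZ_t=Z_{t-1}$. Unless a starting point is specified, $Z_0$ has law $m$,
and then so has every $Z_t$.

\begin{defi}
A {\em coupling} is a pair of backward chains $Z,Z'$, adapted to a filtration
$(\F_t)_{t\ge0}$, such that $(Z_0,Z_0')$ has law $m\otimes m$ and each of the
bits $\xi_t$, $\xi_t'$ is independent of $\F_{t-1}$ for $t\ge1$.
\end{defi}

For two chains we write $L_t=L(x_t,x_t')$ and $D_t=d(g_t,g_t')$. Since $d$ is
bi-invariant,
\begin{equation}\label{step}
|D_t-D_{t-1}|\ \le\ d\bigl(f(x_t),f(x_t')\bigr)\ \le\ D_t+D_{t-1}.
\end{equation}

\begin{lem}\label{lem:nec}
If $T_f$ is one-sided Bernoulli, then there is a coupling under which
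$L_t\to\infty$ and $D_t\to0$ in probability.
\end{lem}

\begin{proof}
Let $\Psi:X\to X\times G$ be an isomorphism with $\Psi\sigma=T_f\Psi$. Take
independent fair bits $(\omega_t)_{t\in\Z}$ and $(\omega_t')_{t\le0}$, and set
$\omega_t'=\omega_t$ for $t\ge1$. Put $Z_t=\Psi(\omega_t,\omega_{t-1},\ldots)$,
define $Z'_t$ likewise, and let $\F_t$ be generated by all $\omega_u,\omega_u'$
with $u\le t$. Then \eqref{chain} holds with $\xi_t=x_t(0)$. Under $m$ the bit
$x(0)$ is independent of $T_f(x,g)$. Hence $\xi_t$ is independent of $Z_{t-1}$,
that is, of $(\omega_u)_{u<t}$. As $(\omega'_u)_{u\le0}$ is independent of
$\omega$, the bit $\xi_t$ is independent of $\F_{t-1}$. The same holds for
$\xi'_t$. Finally, $\Psi$ is a limit in measure of maps depending on finitely
many coordinates, so $\dist(Z_t,Z_t')\to0$ in probability.
\end{proof}

We use two known sufficient conditions. The first is Vershik's criterion
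\cite{Ver} in its I-cosiness form \cite{ES}, \cite{Lau}. It is enough to test
it on the present state, which generates the whole $\sigma$-field.

\begin{thm}[Vershik's criterion]\label{thm:V}
Suppose that for each $\delta>0$ there are a coupling and a time $n$ with
$\bP(\dist(Z_n,Z_n')>\delta)<\delta$. Then the filtration of $T_f$ is standard.
\end{thm}

A {\em tree automorphism} is a bijection $A$ of $\{0,1\}^n$ whose first $t$
output bits depend only on the first $t$ input bits, for each $t$. Set
\[
\bar t_n(z,z')=\min_A\ \frac1n\sum_{t=1}^n\bE\dist(Z_t,Z_t'),
\]
where the chains start at $z,z'$ and are driven by $(\xi_1,\ldots,\xi_n)$ and
$A(\xi_1,\ldots,\xi_n)$. This is a pseudometric. The second condition is the
tree very weak Bernoulli criterion. It applies to $T_f$ because a compact group
extension of $\sigma$ has entropy $\log2$.

\begin{thm}[Hoffman--Rudolph \cite{HR}]\label{thm:tvwb}
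Suppose that for each $\delta>0$ and all large $n$ there is a set of
$m$-measure greater than $1-\delta$ and of $\bar t_n$-diameter less than
$\delta$. Then $T_f$ is one-sided Bernoulli.
\end{thm}

By Fubini's theorem, Markov's inequality and the triangle inequality, the
hypothesis holds if $\iint\bar t_n\,dm\,dm\to0$.

The next lemma is classical, and we include its short proof.

\begin{lem}\label{lem:PW}
{\rm (i)} If $T_f$ is not weakly mixing, then there are a non-trivial
irreducible unitary representation $\rho$ of $G$, a number $\lambda$ of modulus
one and a measurable field $v$ of unit vectors such that
\begin{equation}\label{eigen}
v(x)=\lambda\,\rho(f(x))\,v(\sigma x)\quad\text{$\mu$-a.e.}
\end{equation}
{\rm (ii)} If $T_f$ is weakly mixing, then it is exact.
\end{lem}

\begin{proof}
Let $\mathcal H$ be a closed subspace of $L^2(m)$ which is invariant under right
translations and is not contained in $L^2(\mu)$. By the Peter--Weyl theorem,
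there is a non-trivial irreducible $\rho$ for which the space $\mathcal V$ of
vector fields $v$ such that $\rho(g)^{-1}v(x)$ has its coordinates in
$\mathcal H$ is non-zero.

For (i), take an eigenspace containing a non-constant function. It is not
contained in $L^2(\mu)$, since $\sigma$ is mixing. A non-zero
$v\in\mathcal V$ satisfies \eqref{eigen}, and $|v|$ is invariant, hence
constant.

For (ii), let $\mathcal H$ consist of the tail measurable functions. If such a
function does not depend on $g$, then averaging over $G$ shows that it is tail
measurable for $\sigma$, hence constant. So if $T_f$ is not exact, we obtain
$\mathcal V\ne0$ as above. For $v,v'\in\mathcal V$ the function
$\langle v(x),v'(x)\rangle$ is tail measurable and does not depend on $g$, so
it is constant. Therefore $\dim\mathcal V\le\dim\rho$. Composition with $T_f$
acts isometrically on $\mathcal V$ and has an eigenvector, which contradicts
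weak mixing.
\end{proof}

\section{Standardness of the filtration}\label{sec:standard}

An {\em $(\ell,M)$-trial} is a stretch of $\ell+M$ steps of a coupling. In the
first $\ell$ steps $\xi_t'=\xi_t+\zeta_t$ modulo $2$, where the $\zeta_t$ are
auxiliary independent fair bits. In the last $M$ steps $\xi'_t=\xi_t$. Given
$\theta>0$, the trial {\em succeeds} if it ends with $D_t<\theta$.

Let $Q_{\ell,M}(z,y)$ be the law of $g_{\ell+M}$ given $Z_0=z$ and
$(\xi_{\ell+1},\ldots,\xi_{\ell+M})=y$. Let $4c_\theta>0$ be the Haar measure
of an open ball of radius $\theta/2$. Every probability measure in some weak
neighbourhood of $\nu$ gives mass at least $2c_\theta$ to every open ball of
radius $\theta$, as one sees from a finite $\theta/2$-net. Call $z$ {\em good}
if $Q_{\ell,M}(z,y)$ has this property for at least half of the words
$y\in\{0,1\}^M$. Let $\gamma(\theta,\ell,M)$ be the $m$-measure of the points
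which are not good.

\begin{lem}\label{lem:trial}
{\rm (i)} If a trial starts at time $u$ and $Z_u$ is good, then its conditional
probability of success given $\F_u$ is at least $c_\theta$.
\\
{\rm (ii)} If $T_f$ is exact, then $\gamma(\theta,\ell,M)\to0$ as
$\ell\to\infty$, for all $\theta$ and $M$.
\end{lem}

\begin{proof}
(i) Given $\F_u$ and the $M$ common bits $y$, the final values of $g_t$ and
$g_t'$ are independent, and the former has law $Q_{\ell,M}(Z_u,y)$.

(ii) By exactness, $\bE[F(Z_t)\mid Z_0]\to\int F\,dm$ in $L^1$ for bounded
measurable $F$. Apply this to products of a continuous function on $G$ and the
indicator of a cylinder of length $M$. It follows that $Q_{\ell,M}(Z_0,y)\to\nu$
weakly, in probability, for each $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
By Lemma \ref{lem:PW}, $T_f$ is exact. Fix $\theta>0$ and choose $r$ with
$(1-c_\theta)^r\le\theta$. We plan $r$ trials, beginning with the last. Put
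$R_0=0$. Given $R_{i-1}$, choose $M_i$ with $2^{-M_i}\le\theta$ and a map
$f^{(i)}:X\to G$, depending on the first $M_i$ coordinates, such that
\[
R_{i-1}\int d\bigl(f,f^{(i)}\bigr)\,d\mu\le\theta^2/r .
\]
Then choose $\ell_i$ with $\gamma(\theta,\ell_i,M_i)\le\theta/r$, and put
$R_i=R_{i-1}+\ell_i+M_i$.

Let $n=R_r$. Perform the $(\ell_i,M_i)$-trials for $i=r,r-1,\ldots,1$ until one
succeeds, and use common bits from then on. By Lemma \ref{lem:trial}, the
probability that none succeeds is at most $(1-c_\theta)^r+\theta\le2\theta$.
If the trial with index $i$ succeeds, then $L_t\ge M_i$ for $t\ge n-R_{i-1}$.
In that case \eqref{step} gives $D_n\le\theta+W_i$, where
\[
W_i=\sum_{n-R_{i-1}<t\le n}
\Bigl\{d\bigl(f(x_t),f^{(i)}(x_t)\bigr)
+d\bigl(f(x_t'),f^{(i)}(x_t')\bigr)\Bigr\}.
\]
Since $\bE\sum_iW_i\le2\theta^2$, we obtain
$\bP(\dist(Z_n,Z_n')>2\theta)\le4\theta$. Theorem \ref{thm:V} now applies.
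\end{proof}

\section{Sensitive cocycles}\label{sec:sens}

The coupling just constructed brings the chains together at one prescribed
time. We now give a condition which prevents them from being close at most
times. For integers $j\ge5$ and $a$, put
\begin{equation}\label{scale}
s(a)=2^{j-5}\qquad\text{if }\ 2^{j+9}\le a<2^{j+10}.
\end{equation}
The function $s$ is non-decreasing, and $s(a)\le2^{-14}a$.

\begin{defi}\label{def:sens}
A cocycle $f$ is {\em sensitive} if there are $\theta>0$ and $a_0\ge2^{14}$
with the following property. Let two chains start at any points $(x,g)$ and
$(x',g')$ with $x(0)=1$ and $a_0\le a=L(x,x')<\infty$, and let them be driven
by the same bits. Then
\[
\bP\bigl(D_{s(a)}\ge\theta\bigr)\ge2^{-12}.
\]
\end{defi}

\begin{prop}\label{prop:sens}
If $f$ is sensitive, then $T_f$ is not one-sided Bernoulli.
\end{prop}

\begin{proof}
Suppose otherwise, and take the coupling of Lemma \ref{lem:nec}. All $L_t$ are
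finite almost surely, and $\bE L_0=1$. Let
$U_u=\{\xi_u=1,\ L_u\ge a_0\}$, so that $\bP(U_u)\to1/2$. On $U_u$, continue
both $Z_u$ and $Z_u'$ for $s(L_u)$ steps with the bits
$\xi_{u+1},\xi_{u+2},\ldots$ of the first chain. Let $V_u\subset U_u$ be the
event that the resulting group coordinates are at distance at least $\theta$.
These bits are fair and independent given $\F_u$, so
\begin{equation}\label{V}
\bP(V_u)\ge2^{-12}\,\bP(U_u).
\end{equation}

Divide $\{0,\ldots,N\}$ into {\em runs}, the maximal intervals on which $L_t$
increases by one at each step. If $R$ denotes the last value of $L_t$ in a run,
then the sum of $R$ over all runs is at most $N+L_0$. We count the times
$u\le N$ at which $V_u$ occurs.

$1^\circ$). Suppose that $t=u+s(L_u)$ lies in the run of $u$. Then the two
chains do receive the same bits in $(u,t]$, and hence $D_t\ge\theta$. The map
$u\mapsto u+s(L_u)$ is strictly increasing on each run. So the number of such
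$u$ is at most the number of $t\le N$ with $D_t\ge\theta$.

$2^\circ$). Suppose that $u+s(L_u)$ lies beyond the run of $u$. Then
$L_u>R-s(R)$. The run contains at most $s(R)\le2^{-14}R$ such times.

Taking expectations and using \eqref{V}, we get
\[
2^{-12}\sum_{u=0}^N\bP(U_u)\le\sum_{t=0}^N\bP(D_t\ge\theta)+2^{-14}(N+1).
\]
Dividing by $N+1$ and letting $N\to\infty$ gives $2^{-13}\le2^{-14}$, a
contradiction.
\end{proof}

\section{Two examples}\label{sec:ex}

Both examples use the same marks and hash functions. For $j\ge1$, let
$X_j\subset X$ be the set of sequences beginning with $1\,0^j\,1$. These sets
are disjoint. A time $t$ is a {\em mark of level $j$} if $x_t\in X_j$.

Identify $\{0,1\}^{2j}$ with the field $K_j$ of $4^j$ elements. The {\em key}
of $x\in X_j$ is the triple $(k_1,k_2,k_3)\in K_j^3$ formed by the coordinates
$j+2,\ldots,7j+1$. Its {\em text} consists of the coordinates
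$7j+2,\ldots,2^{j+11}-1$. Cut the text into consecutive blocks
$w_0,w_1,\ldots\in K_j$, padding the last with zeros, and put
\begin{equation}\label{hash}
h_j(x)=k_2\sum_i w_ik_1^{\,i}+k_3 .
\end{equation}

In the next lemma and in the two examples, $j$ is large and $s=2^{j-5}$. In
particular $s/4\ge7j+2$. For $s/4<\tau\le s/2$, let $A_\tau$ be the event that
$\tau$ is a mark of level $j$. Let $B_\tau\subset A_\tau$ be the event that, in
addition, no other time in $\{1,\ldots,s\}$ is a mark of level at least $j-2$.
The events $B_\tau$ are disjoint.

\begin{lem}\label{lem:marks}
Let a chain start at $(x,g)$ with $x(0)=1$.
\\
{\rm (i)} With probability at least $7/8$, the set $\{1,\ldots,s\}$ contains no
mark of level at least $j-2$.
\\
{\rm (ii)} If events $E_\tau$ satisfy $\bP(E_\tau\mid A_\tau)\ge1/4$ for
$s/4<\tau\le s/2$, then
\[
\bP\Bigl(\bigcup_\tau(B_\tau\cap E_\tau)\Bigr)\ge2^{-12}.
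\]
{\rm (iii)} Let a second chain, driven by the same bits, start at $(x',g')$
with $2^{j+9}\le L(x,x')<2^{j+10}$. The two chains have the same marks, with
the same levels, at positive times. Given $A_\tau$, the law of
$(h_j(x_\tau),h_j(x_\tau'))$ is within $2^{11-j}$ of the uniform law on $K_j^2$
in total variation.
\end{lem}

\begin{proof}
(i) A mark $t\ge1$ of level at least $j-2$ is immediately preceded by $j-2$
zeros. As $\xi_0=1$, these zeros occur at positive times. So the probability of
such a mark at $t$ is at most $2^{2-j}$, and $s\,2^{2-j}=1/8$.

(ii) We have $\bP(A_\tau)=2^{-j-2}$, so $\sum_\tau\bP(A_\tau)=2^{-9}$. On
$A_\tau$, the zeros preceding any other mark lie outside $[\tau-j-1,\tau]$.
Hence the bound of (i) also holds conditionally:
$\bP(B_\tau\mid A_\tau)\ge7/8$. Thus
$\bP(B_\tau\cap E_\tau)\ge\bP(A_\tau)/8$.

(iii) The first assertion holds because $x(0)=x'(0)=1$. Given $A_\tau$, the
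sequences $x_\tau$ and $x'_\tau$ have a common key, which is uniform and
independent of both texts. The texts differ, at coordinate $L(x,x')+\tau$. The
two polynomials in $k_1$ appearing in \eqref{hash} are therefore distinct, and
they have degree less than $2^{j+11}$. They take the same value with
probability at most $2^{j+11}/4^j$. If their values differ, the pair of hash
values is a bijective function of $(k_2,k_3)$.
\end{proof}

\begin{exa}\label{ex:G}
Let $G\ne\{e\}$. Choose maps $\pi_j:K_j\to G$ such that the images $\nu_j$ of
the uniform measures converge weakly to $\nu$. For instance, let $\pi_j$
enumerate the first $4^j$ terms of an equidistributed sequence. Define
\[
f(x)=\pi_j(h_j(x))\quad\text{if }x\in X_j,
\qquad f(x)=e\quad\text{if }x\notin\textstyle\bigcup_jX_j .
\]
\end{exa}

\begin{prop}\label{prop:G}
The cocycle of Example \ref{ex:G} is sensitive, and $T_f$ is weakly mixing.
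\end{prop}

Together with Lemma \ref{lem:PW} and Proposition \ref{prop:sens}, this proves
Theorem \ref{thm:counter}.

\begin{proof}
$1^\circ$). The diagonal of $G\times G$ has measure at most $1/2$. So we can
choose $\theta>0$ such that the open set $\{(b,b'):d(b,b')>2\theta\}$ has
$\nu\otimes\nu$-measure greater than $1/3$. The same is then true for
$\nu_j\otimes\nu_j$ when $j$ is large.

Consider two chains as in Definition \ref{def:sens}, with $j$ given by
\eqref{scale}. On $X_i$ with $i\le j-3$, the cocycle depends only on the first
$2^{j+8}\le a$ coordinates. Hence $f(x_t)=f(x_t')$, and so $D_t=D_{t-1}$,
unless $t$ is a mark of level at least $j-2$.

If $D_0\ge\theta$, Lemma \ref{lem:marks} (i) gives
$\bP(D_s\ge\theta)\ge7/8$. If $D_0<\theta$, let
\[
E_\tau=\{d(f(x_\tau),f(x_\tau'))>2\theta\}.
\]
By Lemma \ref{lem:marks} (iii), $\bP(E_\tau\mid A_\tau)\ge1/4$ for large $j$.
On $B_\tau\cap E_\tau$ we have $D_{\tau-1}=D_0$ and $D_s=D_\tau$, so
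\eqref{step} yields $D_s>\theta$. By Lemma \ref{lem:marks} (ii), $f$ is
sensitive.

$2^\circ$). Suppose that $T_f$ is not weakly mixing, and take $\rho,\lambda,v$
as in \eqref{eigen}. Consider one stationary chain. Put $u=2^{j+9}$, and let
$\Y$ be generated by $\xi_1,\ldots,\xi_{u+s}$. By martingale convergence,
\begin{equation}\label{approx}
\bE\bigl|v(x_t)-\bE[v(x_t)\mid\Y]\bigr|\longrightarrow0
\quad(j\to\infty),\qquad t=u,\ u+s.
\end{equation}

Let $B$ be the following event: $\xi_u=1$; the interval $(u,u+s]$ contains
exactly one mark $\tau$ of level at least $j-2$; this mark lies in
$(u+s/4,u+s/2]$ and has level $j$; and its key satisfies $k_1k_2\ne0$. Then
$B\in\Y$. Lemma \ref{lem:marks} (ii), applied from time $u$, gives
$\bP(B)\ge2^{-13}$.

On $B$, the values $f(x_t)$ for $u<t\le u+s$, $t\ne\tau$, are $\Y$-measurable.
Iterating \eqref{eigen}, we find $\Y$-measurable unitary matrices $P,P'$ with
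\[
v(x_{u+s})=P\,\rho(f(x_\tau))\,P'\,v(x_u)\qquad\text{on }B.
\]
Since $\tau<2^{j+10}$, the text of $x_\tau$ contains a whole block of bits
$\xi_t$ with $t\le0$. Its coefficient in \eqref{hash} is non-zero. So, on $B$,
the conditional law of $f(x_\tau)$ given $\Y$ is $\nu_j$. Consequently
\[
\bigl|\bE[v(x_{u+s})\mid\Y]\bigr|
\le\Bigl\|\int\rho\,d\nu_j\Bigr\|
+\bE\Bigl[\,\bigl|v(x_u)-\bE[v(x_u)\mid\Y]\bigr|\ \Big|\ \Y\Bigr]
\]
on $B$. The right side tends to $0$ in $L^1$, by \eqref{approx} and
$\int\rho\,d\nu=0$. The left side tends to $1$ in $L^1$, by \eqref{approx}.
This contradicts $\bP(B)\ge2^{-13}$.
\end{proof}

To obtain a continuous cocycle, we spread the effect of a mark of level $j$
over $2^j$ steps. On $\T$ we use the metric $d(g,g')=\|g-g'\|$, where
$\|\cdot\|$ is the distance to the nearest integer.

\begin{exa}\label{ex:T}
Fix bijections $\iota_j:K_j\to\{k4^{-j}:0\le k<4^j\}$. If $\sigma^ix\in X_j$
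for some $0\le i<2^j$, take the least such $i$ and put
\[
\phi_j(x)=2^{-j}\iota_j\bigl(h_j(\sigma^ix)\bigr).
\]
Otherwise put $\phi_j(x)=0$. For $0<\varepsilon\le1$ define
\[
f=\varepsilon\sum_{j\ge1}\phi_j\pmod 1 .
\]
The function $\phi_j$ takes values in $[0,2^{-j})$ and depends only on the
first $2^{j+12}$ coordinates. Hence
\begin{equation}\label{var}
\var_nf\le\varepsilon\sum_{j:\,2^{j+12}>n}2^{-j}\le2^{13}\varepsilon/n .
\end{equation}
\end{exa}

\begin{prop}\label{prop:T}
Let $f$ be the cocycle of Example \ref{ex:T}. Then $f+\psi$ is sensitive for
every $\psi:X\to\T$ with $\sum_n\var_n\psi<\infty$.
\end{prop}

\begin{proof}
Put $\theta=\varepsilon/512$. Consider two chains for $f+\psi$ as in Definition
\ref{def:sens}, with $a$ so large that $\sum_{n\ge a}\var_n\psi<\theta$, and
with $j$ given by \eqref{scale}. We compute $g_s-g_s'$ on $B_\tau$.

For $i\le j-3$ the function $\phi_i$ depends on at most $a$ coordinates, so its
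contributions to the two chains cancel. For $i\ge j-2$, $i\ne j$, there is no
mark of level $i$ in $\{1,\ldots,s\}$. So $\phi_i(x_t)$ and $\phi_i(x_t')$ are
determined by $t$ and the starting points. The same is true for $\phi_j$ when
$t<\tau$. For $\tau\le t\le s$ we have
$\phi_j(x_t)=2^{-j}\iota_j(h_j(x_\tau))$, and likewise for $x_t'$. The
contribution of $\psi$ has size less than $\theta$. Thus, on $B_\tau$, the
difference $g_s-g_s'$ is within $\theta$ of
\[
W_\tau=b_\tau+\beta_\tau\bigl\{\iota_j(h_j(x_\tau))-\iota_j(h_j(x_\tau'))\bigr\},
\]
where $b_\tau\in\T$ is not random and
\[
\beta_\tau=\varepsilon2^{-j}(s-\tau+1)\in[\varepsilon/64,\ \varepsilon/32].
\]
We use this formula to define $W_\tau$ on all of $A_\tau$.

If $h$ is uniform on $K_j$, then for every $b\in\T$,
\[
\bP\bigl(\|b+\beta_\tau\iota_j(h)\|<2\theta\bigr)
\le4\theta/\beta_\tau+4^{-j}\le1/2+4^{-j}.
\]
By Lemma \ref{lem:marks} (iii), the event $E_\tau=\{\|W_\tau\|\ge2\theta\}$
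therefore has conditional probability at least $1/4$ given $A_\tau$, once $j$
is large. On $B_\tau\cap E_\tau$ we have $D_s\ge\theta$, and Lemma
\ref{lem:marks} (ii) concludes the proof.
\end{proof}

\section{Proof of the threshold theorem}\label{sec:threshold}

First we show that, for most $\alpha$, a trial needs no more independent steps
than common steps. Write $\gamma_\alpha$ for the function $\gamma$ of section
\ref{sec:standard} associated with $f_\alpha$.

\begin{lem}\label{lem:alpha}
Let $f:X\to\T$ be any cocycle. For all but countably many $\alpha$, the
extension $T_{f_\alpha}$ is weakly mixing and
\begin{equation}\label{fast}
\liminf_{M\to\infty}\gamma_\alpha(\theta,M,M)=0
\qquad\text{for every }\theta>0.
\end{equation}
\end{lem}

\begin{proof}
Let $\chi_k(g)=\exp(2\pi\mathrm{i}kg)$. Let $(x_t,g_t^\alpha)$ be the chains for
the cocycles $f_\alpha$, all built from the same $Z_0$ and the same bits. Let
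$\mathcal G_M$ be generated by $Z_0$ and $\xi_{M+1},\ldots,\xi_{2M}$. Put
\[
q_k(\alpha,M)=\bE\bigl|\bE[\chi_k(g^\alpha_{2M})\mid\mathcal G_M]\bigr|^2,
\qquad
q(\alpha)=\liminf_{M\to\infty}\sum_{k\ge1}2^{-k}q_k(\alpha,M).
\]
With $S=\xi_1+\cdots+\xi_M$, the variable $\chi_k(g_{2M}^\alpha)$ equals
$\chi_k(g^0_{2M})\chi_k(\alpha S)$ times a $\mathcal G_M$-measurable factor of
modulus one.

Let $\alpha_1,\ldots,\alpha_r$ have pairwise irrational differences, and fix
$k\ge1$. The variable $S$ is independent of $\mathcal G_M$, and for $i\ne i'$,
\[
\bE\,\chi_k\bigl((\alpha_i-\alpha_{i'})S\bigr)
=\Bigl(\frac{1+\chi_k(\alpha_i-\alpha_{i'})}2\Bigr)^M\longrightarrow0 .
\]
Thus the conditional Gram matrix of the functions $\chi_k(-\alpha_iS)$ is not
random and tends to the identity. Bessel's inequality gives
$\sum_iq_k(\alpha_i,M)\le1+o(1)$. By dominated convergence in $k$ we obtain
$\sum_iq(\alpha_i)\le1$. Hence $\{\alpha:q(\alpha)>0\}$ meets only countably
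many cosets of $\mathbf{Q}/\Z$, and so it is countable.

Suppose that $q(\alpha)=0$. Along a sequence of $M$, all non-trivial Fourier
coefficients of the random measure
$Q_{M,M}(Z_0,(\xi_{M+1},\ldots,\xi_{2M}))$ tend to $0$ in $L^2$. This measure
therefore tends to $\nu$ in probability, which gives \eqref{fast}.

If $T_{f_\alpha}$ were not weakly mixing, then \eqref{eigen} would hold with
$\rho=\chi_k$, and by conjugation we could take $k\ge1$. Then
$\chi_k(g^\alpha_{2M})$ would equal $v(x_{2M})$ times a function of $Z_0$ of
modulus one. As $\mathcal G_M$ contains the first $M$ coordinates of $x_{2M}$,
we would have $q_k(\alpha,M)\to1$, contrary to $q(\alpha)=0$.
\end{proof}

Second, we show that such trials can be repeated profitably when the variations
are $o(1/n)$. This step works for any compact metrizable group.

\begin{prop}\label{prop:pos}
Let $f:X\to G$ satisfy $\var_nf=o(1/n)$, and suppose that
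$\liminf_M\gamma(\theta,M,M)=0$ for every $\theta>0$. Then $T_f$ is one-sided
Bernoulli.
\end{prop}

\begin{proof}
Fix $\theta>0$ and an integer $R\ge1/(\theta c_\theta)$. Choose $M$ such that
\[
\gamma(\theta,M,M)\le\theta,\qquad 2^{-M}\le\theta,\qquad
2RM\var_Mf\le\theta .
\]
Divide time into slots of length $2M$, and begin with an $(M,M)$-trial. After a
failure, make another trial in the next slot. After a success, use common bits
for $R$ slots and then make another trial. During these $R$ slots $L_t\ge M$,
so \eqref{step} gives $\dist(Z_t,Z_t')\le2\theta$.

Let $N_1$ be the number of trials and $N_2$ the number of successes in the
first $N$ slots. Then $N_2\le N/R+1$. At the beginning of each slot the first
chain has law $m$, so Lemma \ref{lem:trial} (i) gives
\[
\bE N_2\ge c_\theta(\bE N_1-\theta N).
\]
Hence $\bE N_1\le2\theta N+1/c_\theta$, and
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\bE\dist(Z_t,Z_t')\le4\theta .
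\]
Once the starting points and the auxiliary bits $\zeta_t$ are fixed, the map
$(\xi_1,\ldots,\xi_n)\mapsto(\xi_1',\ldots,\xi_n')$ is a tree automorphism.
Therefore $\limsup_n\iint\bar t_n\,dm\,dm\le4\theta$. Since $\theta$ is
arbitrary, Theorem \ref{thm:tvwb} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(i) We have $\var_nf_\alpha=\var_nf$ for $n\ge1$. So the claim follows from
Lemma \ref{lem:alpha} and Proposition \ref{prop:pos}.

(ii) Take the cocycle of Example \ref{ex:T} with
$\varepsilon=\min\{1,2^{-13}\kappa\}$. By \eqref{var}, $\var_nf\le\kappa/n$.
By Lemmas \ref{lem:alpha} and \ref{lem:PW}, $T_{f_\alpha}$ is exact for all but
countably many $\alpha$. Proposition \ref{prop:T} with $\psi(x)=\alpha x(0)$
shows that every $f_\alpha$ is sensitive. By Proposition \ref{prop:sens}, no
$T_{f_\alpha}$ is one-sided Bernoulli.
\end{proof}

\begin{thebibliography}{99}

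\bibitem{AUY}
J.~Akahori, C.~Uenishi and K.~Yano,
Stochastic equations on compact groups in discrete negative time,
{\em Probab. Theory Related Fields} {\bf 140} (2008), 569--593.

\bibitem{ES}
M.~\'Emery and W.~Schachermayer,
On Vershik's standardness criterion and Tsirelson's notion of cosiness,
{\em S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. {\bf 1755},
Springer, 2001, 265--305.

\bibitem{FR}
J.~Feldman and D.~J.~Rudolph,
Standardness of sequences of $\sigma$-fields given by certain endomorphisms,
{\em Fund. Math.} {\bf 157} (1998), 175--189.

\bibitem{HH}
D.~Heicklen and C.~Hoffman,
$[T,T^{-1}]$ is not standard,
{\em Ergodic Theory Dynam. Systems} {\bf 18} (1998), 875--878.

\bibitem{Hof}
C.~Hoffman,
An endomorphism whose square is Bernoulli,
{\em Ergodic Theory Dynam. Systems} {\bf 24} (2004), 477--494.

\bibitem{HR}
C.~Hoffman and D.~Rudolph,
Uniform endomorphisms which are isomorphic to a Bernoulli shift,
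{\em Ann. of Math.} {\bf 156} (2002), 79--101.

\bibitem{HR2}
C.~Hoffman and D.~Rudolph,
A dyadic endomorphism which is Bernoulli but not standard,
{\em Israel J. Math.} {\bf 130} (2002), 365--379.

\bibitem{Kal}
S.~Kalikow,
$T,T^{-1}$ transformation is not loosely Bernoulli,
{\em Ann. of Math.} {\bf 115} (1982), 393--409.

\bibitem{Lau}
S.~Laurent,
On standardness and I-cosiness,
{\em S\'eminaire de Probabilit\'es XLIII}, Lecture Notes in Math. {\bf 2006},
Springer, 2011, 127--186.

\bibitem{Leu}
C.~Leuridan,
Bernoulliness of $[T,\mathrm{Id}]$ when $T$ is an irrational rotation: towards
an explicit isomorphism,
{\em Ergodic Theory Dynam. Systems} {\bf 41} (2021).

\bibitem{Par}
W.~Parry,
Automorphisms of the Bernoulli endomorphism and a class of skew-products,
{\em Ergodic Theory Dynam. Systems} {\bf 16} (1996), 519--529.

\bibitem{Rud}
D.~J.~Rudolph,
Classifying the isometric extensions of a Bernoulli shift,
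{\em J. Analyse Math.} {\bf 34} (1978), 36--60.

\bibitem{Ver}
A.~M.~Vershik,
Theory of decreasing sequences of measurable partitions,
{\em St. Petersburg Math. J.} {\bf 6} (1995), 705--761.

\bibitem{WC}
M.~N.~Wegman and J.~L.~Carter,
New hash functions and their use in authentication and set equality,
{\em J. Comput. System Sci.} {\bf 22} (1981), 265--279.

\end{thebibliography}

\end{document}
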